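\documentclass[10pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\fD}{\mathfrak D}
\newcommand{\rL}{\mathrm L}
\newcommand{\rR}{\mathrm R}

\title{A short derivation of the differential equations\\ for the KPZ and periodic KPZ fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
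Baik, Prokhorov and Silva wrote the multi-point distributions of the KPZ and periodic KPZ fixed points with narrow wedge data in terms of cubic integrable operators. They showed that such operators produce solutions of matrix NLS, mKdV and KP-II equations and, in the strongly integrable case, of a matrix ODE of Tracy--Widom type. We give a short proof of these theorems. All four equations come from one identity, which follows in a few lines from a linear integral equation. No Riemann--Hilbert problem or expansion at infinity is used. The cubic integrable form of both KPZ kernels is read off by labeling the spectral points with the oriented edges of a path.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The KPZ fixed point
\[
	\mathcal H(\gamma,\tau),\qquad \gamma\in\R,\quad \tau>0,
\]
constructed in \cite{MQR}, describes the large-scale height fluctuations of many one-dimensional growth models. We consider it with the narrow wedge initial condition. Its distribution functions have been linked to integrable differential equations in increasing generality.
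\begin{itemize}
\item Tracy and Widom expressed the one-point distribution through the Painlev\'e II equation \cite{TW94}. They later found a matrix ODE system for several positions at a common time \cite{TW03}.
\item Quastel and Remenik \cite{QR} let the common time vary and obtained the matrix KP-II equation, for general initial data. Rodriguez \cite{Rod} has found analogous equations for many solvable models.
\item Baik, Liu and Silva \cite{BLS} related the one-point distribution of the periodic KPZ fixed point to coupled nonlinear Schr\"odinger (NLS) and modified Korteweg--de Vries (mKdV) equations.
\end{itemize}

At $m$ arbitrary space-time points, the distribution function is a contour integral of a Fredholm determinant. This was shown by Johansson and Rahman \cite{JR} and Liu \cite{Liu} on the line, and by Baik and Liu \cite{BL} in the periodic case. Starting from the formulas of \cite{Liu,BL}, Baik, Prokhorov and Silva \cite{BPS} proved the following.
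\begin{enumerate}
\item Both determinants are determinants of \emph{cubic integrable} operators, a subclass of the integrable operators of \cite{IIKS,Deift}. On the line the operator is \emph{strongly} cubic integrable.
\item Cubic integrable operators give solutions of matrix NLS, mKdV and KP-II equations.
\item Strongly cubic integrable operators also give solutions of a matrix ODE extending that of \cite{TW03}.
\end{enumerate}

The purpose of this paper is to prove these results more simply. The unknown in 2 and 3 is a matrix $\Phi$ which depends on the coefficients of a diagonal matrix polynomial $\Theta(z)$. Write $D_P$ for the derivative in the direction of a polynomial $P$. We show that
\[
	D_QD_{zP}\Phi-D_PD_{zQ}\Phi=[D_Q\Phi,D_P\Phi].
\]
Three choices of $(P,Q)$ lead to the equations in 2, and a fourth is the equation in 3. For 1, we attach to each point of the spectral set an oriented edge of the path with vertices $0,1,\dots,m$. The kernels of \cite{Liu,BL} connect two points exactly when their edges are consecutive, and this rule is the inner product of two coordinate vectors.

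\section{Statement of Main Results}\label{sec:results}

The four theorems below are Theorems 2.5, 2.6, 2.7 and 2.11 of \cite{BPS}. We follow the numbering of the arXiv version.

\subsection{Cubic integrable operators and differential equations}\label{sec:cubic}

The set $\Omega\subset\C$ is of one of two kinds. It may consist of finitely many disjoint simple contours without finite endpoints, and then $\dd\mu=\dd z$. Or it may be a set without accumulation points, and then $\mu$ is the counting measure. For $x,y,t\in\R^m$ put
\[
	\theta_j(z)=t_jz^3+y_jz^2+x_jz,\qquad
	\Theta(z)=\diag(\theta_1(z),\dots,\theta_m(z),0)=z^3M_t+z^2M_y+zM_x .
\]

\begin{definition}[\cite{BPS}]
A bounded operator $H$ on $L^2(\Omega)$ is \emph{cubic integrable} if its kernel is
\[
	H(z,w)=\frac{f(z)^Tg(w)}{z-w}\quad(z\ne w),\qquad H(z,z)=0,\qquad
	f=c\,e^{\Theta}U,\quad g=c^{-1}e^{-\Theta}V,
\]
with $f,g\in L^2\cap L^\infty$. Here $c$ is a nowhere vanishing scalar function, which may depend on $x,y,t$. The functions $U,V:\Omega\to\C^{m+1}$ are independent of $x,y,t$, and $U_iV_i=0$ for each $i$. The operator is \emph{strongly} cubic integrable if $\Omega$ consists of contours and $U,V$ are constant on each of them.
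\end{definition}

In this subsection, $H$ is cubic integrable and $1-H$ is invertible for $(x,y,t)$ in an open subset of $\R^{3m}$. Set
\begin{equation}\label{eq:Phi}
	F=(1-H)^{-1}f,\qquad W=Fg^T,\qquad \Phi=\int_\Omega W\,\dd\mu .
\end{equation}
The matrix $\Phi$ is denoted by $\Phi_1$ in \cite{BPS}.

Two analytic conventions are tacit in \cite{BPS}, and we make them explicit. First, as usual in Riemann--Hilbert theory, contours are piecewise smooth and the Cauchy singular integral operator is bounded on $L^2(\Omega)$. Finite unions of Lipschitz graphs have the latter property \cite{David}. Second, $\Phi$ may be differentiated under the integral sign: $W$ is a smooth function of the parameters with values in $L^1\cap L^2$. Lemma~\ref{lem:analysis} \emph{proves} this second property for all contours, for all discrete sets with
\begin{equation}\label{eq:gap}
	|z-w|\ge\delta e^{-|z|}\qquad\text{for some $\delta>0$ and all $z\ne w$ in $\Omega$},
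\end{equation}
and for arbitrary discrete sets when $c$ is independent of the parameters. This covers both KPZ fixed points. In the remaining case (a discrete set violating \eqref{eq:gap}, with a parameter-dependent $c$) we take differentiability for granted, as \cite{BPS} does throughout.

Fix a non-empty set $S\subset\{1,\dots,m\}$. List the indices in $S$ first and write
\[
	\Phi=\begin{pmatrix}q&p\\ r&s\end{pmatrix},\qquad
	\partial_x=\sum_{k\in S}\partial_{x_k},\quad
	\partial_y=\sum_{k\in S}\partial_{y_k},\quad
	\partial_t=\sum_{k\in S}\partial_{t_k},
\]
where $q$ has size $|S|\times|S|$. Except in $M_x,M_y,M_t$, the subscripts $x,y,t$ denote these derivatives.

\begin{thm}[Matrix NLS with complex time and mKdV]\label{thm:NLS}
We have
\begin{align}
	p_y&=p_{xx}+2prp, & r_y&=-r_{xx}-2rpr, \label{eq:NLS}\\
	p_t&=p_{xxx}+3p_xrp+3prp_x, & r_t&=r_{xxx}+3r_xpr+3rpr_x. \label{eq:mKdV}
\end{align}
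\end{thm}

\begin{thm}[Matrix KP]\label{thm:KP}
The matrices $u=pr$ and $v=rp$ satisfy
\begin{align}
	-4u_t+u_{xxx}+6(u^2)_x-3q_{yy}+6[u,q_y]&=0, & q_x&=-u, \label{eq:KPu}\\
	-4v_t+v_{xxx}+6(v^2)_x+3s_{yy}+6[v,s_y]&=0, & s_x&=v. \label{eq:KPv}
\end{align}
\end{thm}

\begin{thm}[ODE system]\label{thm:ODE}
Suppose that $H$ is strongly cubic integrable. With $S=\{1,\dots,m\}$ and $\partial=\sum_{k=1}^m t_k\partial_{x_k}$,
\begin{equation}\label{eq:ODE}
	3\partial^2\Phi=2[\partial\Phi,M_y]+\big[[\Phi,M_t],\,3\partial\Phi-2[\Phi,M_y]-M_x\big],
	\qquad \partial s=r\diag(t_1,\dots,t_m)\,p .
\end{equation}
\end{thm}

\subsection{The (periodic) KPZ fixed point}

Let $0<\tau_1\le\dots\le\tau_m$, and suppose that $\gamma_j<\gamma_{j+1}$ whenever $\tau_j=\tau_{j+1}$. Liu's formula \cite[Theorem 2.20]{Liu} reads
\[
	\mathbb P\Big(\bigcap_{j=1}^m\{\mathcal H(\gamma_j,\tau_j)\le h_j\}\Big)
	=\oint\cdots\oint\fD^{\rm KPZ}(h,\gamma,\tau\,|\,\zeta)\prod_{j=1}^{m-1}\frac{\dd\zeta_j}{2\pi\ii\,\zeta_j(1-\zeta_j)},
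\]
with circles in $0<|\zeta_j|<1$. In the periodic case one requires instead that $h_j<h_{j+1}$ whenever $\tau_j=\tau_{j+1}$. The distribution function is then an integral, over circles $0<|\zeta_1|<\dots<|\zeta_m|<1$, of an explicit factor times a determinant $\fD^{\rm per}(h,\gamma,\tau\,|\,\zeta)$ \cite[Theorem 2.1]{BL}. Both determinants are recalled in Subsection~\ref{sec:kernels}.

\begin{thm}\label{thm:KPZ}
Let $h,\gamma,\tau,\zeta$ be in the ranges just described.
\begin{enumerate}
\item[(i)] With $(x,y,t)=(h,\gamma,-\tau/3)$, we have $\fD^{\rm KPZ}=\det(1-H)$ for a trace class, strongly cubic integrable operator $H$. Where the determinant is non-zero,
\begin{equation}\label{eq:sym}
	\Lambda\Phi(x,y,t)\Lambda^{-1}=\Phi(x,-y,t)^T,\qquad \Lambda=\diag(\lambda_1,\dots,\lambda_m,1),\quad
	\frac{\lambda_j}{\lambda_{j-1}}=-\frac{1-\zeta_j}{1-1/\zeta_{j-1}},
\end{equation}
with $\lambda_0=1$ and $1/\zeta_0=\zeta_m=0$.
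\item[(ii)] With $(x,y,t)=(h,\gamma/2,-\tau/3)$, we have $\fD^{\rm per}=\det(1-H)$ for a trace class, cubic integrable operator $H$ on a discrete set satisfying \eqref{eq:gap}.
\end{enumerate}
In both cases $\partial_{x_i}\log\fD=-\Phi_{ii}$ where $\fD\ne0$.
\end{thm}

Hence, on any open set of parameters where $\fD\neq0$, Theorems~\ref{thm:NLS} and~\ref{thm:KP} apply to both fields, Theorem~\ref{thm:ODE} applies to the KPZ fixed point, and $\partial_x^2\log\fD=\Tr(pr)$.

\subsection{Organization of the rest of the paper}

Section~\ref{sec:compare} compares the argument with earlier work. Section~\ref{sec:DE} proves Theorems~\ref{thm:NLS}--\ref{thm:ODE}, and Section~\ref{sec:KPZ} proves Theorem~\ref{thm:KPZ}. These two sections are independent of each other and use no result of \cite{BPS}.

\section{Discussion of the proof and comparison with existing works}\label{sec:compare}

\subsection{The proof of Baik, Prokhorov and Silva}

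In \cite[Section 4]{BPS} the operator is converted into a continuous or discrete Riemann--Hilbert problem. Liouville's theorem and an expansion $I+\sum_k\Phi_kz^{-k}$ give Lax equations of degrees one, two and three. The coefficients $\Phi_2,\Phi_3$ are eliminated, and the zero curvature equations are sorted by powers of $z$. The ODE requires a fourth Lax equation and another compatibility computation. Here Proposition~\ref{prop:main} replaces these steps. It contains the equations \eqref{eq:three} below, which appear in \cite[Proposition 4.2]{BPS}. It also contains the ODE, once $\Phi$ is known to be invariant under translations of $z$. An invariance of this kind is used for the determinant, for another purpose, in \cite[Section 3.4.2]{BPS}.

The operators in Theorem~\ref{thm:KPZ} are those of \cite[Sections 5 and 6]{BPS}, and the passage from a product of two kernels to their sum is also taken from there. In that paper the kernel is assembled from parity-dependent block matrices through conjugations, a permutation of $2m$ coordinates and a projection onto $m+1$ of them. The labels \eqref{eq:labels} replace this construction.

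We do not revisit the further results of \cite{BPS}, such as those on the multi-component KP hierarchy, the Adler--van Moerbeke equation and large heights.

\subsection{Ideas from the theory of integrable systems}

Equation \eqref{eq:int} is the singular integral equation that underlies the Riemann--Hilbert problem \cite{BC,Deift}. Deriving nonlinear equations from the unique solvability of such an equation is the direct linearization method of Fokas and Ablowitz \cite{FA}. Takasaki \cite{Tak} gives a recent account that includes the AKNS and anti-self-dual Yang--Mills hierarchies.

The operator $D_{zP}-zD_P$ comes from the linear system of the self-dual Yang--Mills equations, and \eqref{eq:main} has the form of the pseudodual chiral model hierarchy \cite{DMH}. It is classical that NLS is a reduction of the self-dual equations \cite{MS}, that the AKNS flows produce solutions of KP (see \cite{DMH05,LMZ}), and that Painlev\'e II is a similarity reduction of NLS \cite{Taj}. We claim none of these ideas. Our contribution is to combine them into a short proof for cubic integrable operators, with the analysis this requires, and to give the labeling of Section~\ref{sec:KPZ}.

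\section{Derivation of differential equations}\label{sec:DE}

\subsection{A linear integral equation and the basic identity}

Let $\cX$ be the space of $(m+1)\times(m+1)$ matrix functions in $L^1\cap L^2(\Omega)$. For $X\in\cX$ put
\begin{equation}\label{eq:C}
	\cC X(z)=\int_\Omega\frac{X(w)}{z-w}\,\dd\mu(w),\qquad\text{so that}\qquad
	\cC(zX)=z\,\cC X-\int_\Omega X\,\dd\mu .
\end{equation}
On contours we take the principal value, and on discrete sets we omit $w=z$. For a column vector function $\phi$ we have $H\phi=\cC(\phi g^T)f$. Multiplying $F=f+HF$ by $g^T$ therefore gives
\begin{equation}\label{eq:int}
	W=(I+\cC W)N,\qquad N:=fg^T=e^{\Theta}UV^Te^{-\Theta}.
\end{equation}
The scalar $c$ has disappeared. We need the following facts, proved in Subsection~\ref{sec:analysis}.

\begin{lem}\label{lem:analysis}
\begin{enumerate}
\item[(a)] The function $e^{|z|}N$ belongs to $L^1\cap L^\infty$ and depends smoothly on the parameters in this space.
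\item[(b)] If $X\in\cX+z\cX$ and $X=(\cC X)N$, then $X=0$.
\item[(c)] If $\Omega$ consists of contours or satisfies \eqref{eq:gap}, then $TX:=(\cC X)N$ is bounded on $\cX$, $1-T$ is invertible, and $W\in\cX$ depends smoothly on the parameters. The last assertion also holds on any discrete set if $c$ is independent of the parameters.
\end{enumerate}
\end{lem}

Let $\mathcal P$ be the space of real diagonal matrix polynomials of degree at most three whose last entry is zero. We regard $\Theta$ as a point of $\mathcal P$, allowing it a constant term $M_0$. This term does not change $H$, and it conjugates $N$, $W$ and $\Phi$ by $e^{M_0}$. Let $D_P$ be the derivative in the direction $P\in\mathcal P$. These derivatives commute, and
\[
	D_PN=[P,N]\quad\text{for all $P$},\qquad\qquad
	D_MW=[M,W],\quad D_M\Phi=[M,\Phi]\quad\text{for constant $M$}.
\]

\begin{prop}\label{prop:main}
For $P,Q\in\mathcal P$ of degree at most two,
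\begin{gather}
	D_{zP}W=zD_PW-(D_P\Phi)W, \label{eq:rec}\\
	D_QD_{zP}\Phi-D_PD_{zQ}\Phi=[D_Q\Phi,D_P\Phi]. \label{eq:main}
\end{gather}
\end{prop}

\begin{proof}
The derivation $\nabla=D_{zP}-zD_P$ annihilates $N$, and $\nabla\cC W=\cC\nabla W-D_P\Phi$ by \eqref{eq:C}. Applying $\nabla$ to \eqref{eq:int} gives
\[
	\nabla W=(\cC\nabla W-D_P\Phi)N .
\]
Thus $X=\nabla W+(D_P\Phi)W$ satisfies $X=(\cC X)N$, and it vanishes by Lemma~\ref{lem:analysis}(b). This is \eqref{eq:rec}. Now apply $D_Q$ to \eqref{eq:rec} and subtract the same equation with $P$ and $Q$ exchanged:
\[
	D_QD_{zP}W-D_PD_{zQ}W=(D_Q\Phi)D_PW-(D_P\Phi)D_QW .
\]
Integration over $\Omega$ gives \eqref{eq:main}.
\end{proof}

\subsection{NLS, mKdV and KP: proof of Theorems~\ref{thm:NLS} and~\ref{thm:KP}}

Let $E$ be the diagonal projection onto the coordinates in $S$. Then $\partial_x,\partial_y,\partial_t$ are $D_{zE},D_{z^2E},D_{z^3E}$, and $[E,\Phi]=\left(\begin{smallmatrix}0&p\\-r&0\end{smallmatrix}\right)$. Equation \eqref{eq:rec} with $P=E$ and $P=zE$ reads
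\begin{equation}\label{eq:two}
	W_x=z[E,W]-[E,\Phi]W,\qquad W_y=zW_x-\Phi_xW .
\end{equation}
Equation \eqref{eq:main} with $(P,Q)=(E,zE)$, $(E,z^2E)$ and $(zE,z^2E)$ reads
\begin{equation}\label{eq:three}
	\Phi_{xx}-[E,\Phi_y]=[\Phi_x,[E,\Phi]],\qquad
	\Phi_{xy}-[E,\Phi_t]=[\Phi_y,[E,\Phi]],\qquad
	\Phi_{yy}-\Phi_{xt}=[\Phi_y,\Phi_x].
\end{equation}
These five equations are preserved when $E$ is replaced by $I-E$ and all derivatives change sign. So each of their consequences has a mirror image under
\begin{equation}\label{eq:mirror}
	p\leftrightarrow r,\qquad q\leftrightarrow s,\qquad (\partial_x,\partial_y,\partial_t)\to-(\partial_x,\partial_y,\partial_t).
\end{equation}
It therefore suffices to prove the equations for $p$, $q$ and $u$.

\begin{proof}[Proof of Theorem~\ref{thm:NLS}]
Let $a$ and $b$ be the upper left and lower left blocks of $W$, with integrals $q$ and $r$. The first equation in \eqref{eq:two} gives $a_x=-pb$ and $b_x=ra-zb$. In particular $q_x=-pr$. The second then gives $a_y=-zpb+pra-p_xb=pb_x-p_xb$. Integrating and using \eqref{eq:mirror}, we have
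\begin{equation}\label{eq:first}
	q_x=-pr,\qquad s_x=rp,\qquad q_y=pr_x-p_xr,\qquad s_y=rp_x-r_xp .
\end{equation}
The upper right blocks of the first two equations in \eqref{eq:three} now give
\[
	p_y=p_{xx}-q_xp+ps_x=p_{xx}+2prp,\qquad
	p_t=p_{xy}-q_yp+ps_y=p_{xxx}+3p_xrp+3prp_x. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KP}]
By \eqref{eq:first}, $q_x=-u$, $2pr_x=u_x+q_y$ and $2p_xr=u_x-q_y$. With these relations and \eqref{eq:NLS}, the upper left block of the third equation in \eqref{eq:three} becomes
\[
	q_{yy}+u_t=[u,q_y]+p_yr_x-p_xr_y=2[u,q_y]+(p_xr_x)_x+(u^2)_x .
\]
On the other hand, \eqref{eq:mKdV} gives
\[
	u_t=p_{xxx}r+pr_{xxx}+3(u^2)_x=u_{xxx}-3(p_xr_x)_x+3(u^2)_x .
\]
Three times the first line plus the second is \eqref{eq:KPu}.
\end{proof}

\subsection{The matrix ODE system: proof of Theorem~\ref{thm:ODE}}

A prime denotes $\dd/\dd z$, taken along $\Omega$ for functions defined there. Here and in the next subsection we use the cutoff $\chi_n(z)=\min\{1,\max\{0,2-|z|/n\}\}$. It is $1/n$-Lipschitz, equals $1$ for $|z|\le n$, and vanishes for $|z|\ge2n$.

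\begin{lem}\label{lem:transl}
If $H$ is strongly cubic integrable, then $D_{\Theta'}\Phi=0$ at the point $\Theta$.
\end{lem}

\begin{proof}
Since $U,V$ are locally constant, $D_{\Theta'}N=N'$. We deduce that $D_{\Theta'}W$ is a limit of total derivatives. Put $N_n=\chi_nN$ and $T_nX=(\cC X)N_n$. Then $N_n\to N$ and $N_n'\to N'$ in $L^1\cap L^\infty$, and $T_n\to T$ in norm. So for large $n$ the equation $W_n=(I+\cC W_n)N_n$ has a solution, and $W_n\to W$ in $\cX$.

The function $W_n$ has compact support. It is also Lipschitz: substitute the equation into itself, and note that $N(w)N(z)/(z-w)$ is holomorphic near $\Omega\times\Omega$ because $N^2=0$. As there are no endpoints, $\int_\Omega W_n'\,\dd z=0$, and integration by parts gives $(\cC W_n)'=\cC W_n'$. Hence, in $\cX$,
\[
	W_n'=(1-T_n)^{-1}\big((I+\cC W_n)N_n'\big)\longrightarrow(1-T)^{-1}\big((I+\cC W)N'\big)=D_{\Theta'}W ,
\]
where the last equality follows by differentiating \eqref{eq:int}. Integrate over $\Omega$.
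\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ODE}]
Fix a point $\Theta$ and take $P=M_t$, $Q=3zM_t+2M_y$ in \eqref{eq:main}. On $\Phi$ and its derivatives,
\[
	D_P=[M_t,\cdot\,],\qquad D_{zP}=\partial,\qquad D_Q=3\partial+2[M_y,\cdot\,].
\]
Since $zQ=\Theta'-M_x$, Lemma~\ref{lem:transl} gives $D_{zQ}\Phi=-[M_x,\Phi]$ at our point. Thus \eqref{eq:main} reads
\[
	3\partial^2\Phi+2[M_y,\partial\Phi]+[M_t,[M_x,\Phi]]=\big[3\partial\Phi+2[M_y,\Phi],\,[M_t,\Phi]\big].
\]
As $[M_t,[M_x,\Phi]]=[M_x,[M_t,\Phi]]$, this is the first equation in \eqref{eq:ODE}. The second is the integral of the last diagonal entry of \eqref{eq:rec}, which here is $\partial W=z[M_t,W]-[M_t,\Phi]W$.
\end{proof}

\subsection{Uniqueness and smoothness: proof of Lemma~\ref{lem:analysis}}\label{sec:analysis}

\begin{proof}
(a) The diagonal of $N$ vanishes. For $i\ne j$, the entry $N_{ij}=U_iV_je^{\theta_i-\theta_j}$ stays in $L^1\cap L^\infty$ when each of the three coefficients of $\theta_i-\theta_j$ is moved by $\pm\epsilon$, for small $\epsilon>0$. Summing absolute values over the eight choices of signs, we find that
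\[
	e^{\epsilon\rho}N\in L^1\cap L^\infty,\qquad \rho(z):=|\re z|+|\re z^2|+|\re z^3| .
\]
Since $\cos2\varphi$ and $\cos3\varphi$ have no common zero, $\rho(z)\ge\kappa|z|^2$ for $|z|\ge1$ and some $\kappa>0$. Thus, near the given parameters, each parameter derivative of $e^{|z|}N$ is dominated by a multiple of the fixed function $e^{\epsilon\rho}|N|$. This proves (a).

\smallskip
(b) and (c) \emph{for contours.} The maps $\mathcal AX=(\cC X)f$ and $\mathcal B\phi=\phi g^T$ are bounded between $\cX$ and $L^2(\Omega;\C^{m+1})$, and $H=\mathcal{AB}$, $T=\mathcal{BA}$. So $1-T$ has the inverse $1+\mathcal B(1-H)^{-1}\mathcal A$. By (a), $T$ is smooth in the parameters, and hence so is $W=(1-T)^{-1}N$. Any $X$ as in (b) lies in $\cX$ by \eqref{eq:C} and (a), so it is zero.

\smallskip
(b) \emph{for discrete sets.} Put $\phi=(\cC X)f$. Then $X=\phi g^T$ and $\phi(z)=\sum_wH(z,w)\phi(w)$. The function $\chi_n\phi$ has finite support, and
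\[
	\big|(1-H)(\chi_n\phi)(z)\big|=\Big|\sum_w\big(\chi_n(z)-\chi_n(w)\big)H(z,w)\phi(w)\Big|
	\le5|f(z)|\sum_w\frac{|X(w)|}{n+|w|}.
\]
Here $|X|=|\phi||g|$ is the Euclidean norm. We used $|\chi_n(z)-\chi_n(w)|\le5|z-w|/(n+|w|)$, which is seen by separating the cases $|w|\le4n$ and $|w|>4n$. The last sum tends to zero by dominated convergence. Since $f\in L^2$ and $1-H$ is invertible, $\|\chi_n\phi\|_2\to0$. Hence $\phi=0$.

\smallskip
(c) \emph{for discrete sets.} Now $\cX=\ell^1$, and \eqref{eq:gap} gives $|TX(z)|\le\delta^{-1}e^{|z|}|N(z)|\,\|X\|_1$. By (a), $T$ is compact and smooth in the parameters. By (b), $1-T$ is invertible, so $W=(1-T)^{-1}N$ is smooth.

Finally, drop \eqref{eq:gap} and let $c$ be independent of the parameters. Then $f_{m+1},g_{m+1}$ are fixed, and the argument of (a) gives $e^{\epsilon\rho}f_i,e^{\epsilon\rho}g_i\in L^2$ for $i\le m$. Replacing $\Theta$ by $\Theta+P$ adds to $H$ the non-singular kernel $\sum_{i\le m}f_i(z)g_i(w)(e^{P_{ii}(z)-P_{ii}(w)}-1)/(z-w)$, which is smooth in small $P$ in the Hilbert--Schmidt norm. So $F$ and $g$ are smooth in $\ell^2$, and $W$ is smooth in $\ell^1$.
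\end{proof}

\section{Cubic integrable operators for the two fixed points}\label{sec:KPZ}

\subsection{The kernels of Liu and of Baik and Liu}\label{sec:kernels}

We recall the definitions from \cite[Definition 2.23]{Liu} and \cite[Section 2.2.3]{BL}. In both cases $\Omega$ is a disjoint union of sets $\Gamma_{j,\rL}$ in the left half plane and $\Gamma_{j,\rR}$ in the right half plane, $1\le j\le m$. With $\theta_0=0$, put
\[
	\Omega_1=\Gamma_{1,\rL}\cup\Gamma_{2,\rR}\cup\Gamma_{3,\rL}\cup\cdots,\qquad \Omega_2=\Omega\setminus\Omega_1,\qquad
	\psi=\begin{cases}\theta_j-\theta_{j-1}&\text{on }\Gamma_{j,\rL},\\ \theta_{j-1}-\theta_j&\text{on }\Gamma_{j,\rR}.\end{cases}
\]
Then $\fD$ is the Fredholm series $\det(1-K_1K_2)$. For $z\in\Gamma_{i,\rL}\cup\Gamma_{i,\rR}$ and $w\in\Gamma_{j,\rL}\cup\Gamma_{j,\rR}$, the kernels are
\begin{equation}\label{eq:K}
\begin{aligned}
	K_1(z,w)&=\big(\delta_{i,j}+\delta_{i,j+(-1)^i}\big)\frac{e^{\psi(z)}A(z)B(w)}{z-w},&& z\in\Omega_1,\ w\in\Omega_2,\\
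	K_2(z,w)&=\big(\delta_{i,j}+\delta_{i,j-(-1)^i}\big)\frac{e^{\psi(z)}A(z)B(w)}{z-w},&& z\in\Omega_2,\ w\in\Omega_1 .
\end{aligned}
\end{equation}
The functions $A,B$ depend on $\zeta$ but not on $x,y,t$.

\paragraph{KPZ fixed point.}
Each of $\Gamma_{j,\rL},\Gamma_{j,\rR}$ consists of one contour if $j=1$ and of two if $j>1$. All contours are oriented upwards. The left ones are real translates of a wedge with directions $e^{\pm2\pi\ii/3}$, and the right ones of a wedge with directions $e^{\pm\pi\ii/5}$ (see also \cite[Section 2.1]{LL}). When the times are distinct, Cauchy's theorem allows other directions in which the cubic term decays, such as $e^{\pm\pi\ii/3}$ on the right. In that case we arrange that $\Omega=-\Omega$, as in \cite{BPS}. When two times coincide, symmetric contours do not give decay, and the right side of \eqref{eq:sym} is understood to be computed on $-\Omega$.

We have $A=1$ and\footnote{This is Liu's normalization. In the displayed formula for $\mathsf Q_j$ in \cite[Section 6.1]{BPS} the factors $1-\zeta_j$ and $1-1/\zeta_{j-1}$ are interchanged. The proof below applies to that choice too, with $\Lambda^{-1}$ in place of $\Lambda$.}
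\begin{equation}\label{eq:B}
	B=(-1)^j(1-1/\zeta_{j-1})\,\varpi\quad\text{on }\Gamma_{j,\rL},\qquad
	B=(-1)^{j-1}(1-\zeta_j)\,\varpi\quad\text{on }\Gamma_{j,\rR}.
\end{equation}
Here $\varpi$ is the density of Liu's measure. It is a non-zero constant on each contour, with the same value on the $k$-th contour to the left and the $k$-th contour to the right of the imaginary axis.

\paragraph{Periodic KPZ fixed point.}
The sets $\Gamma_{j,\rL}$ and $\Gamma_{j,\rR}$ consist of the roots of $e^{-z^2/2}=\zeta_j$ in the two half planes. Thus $z^2\in-2\log\zeta_j+4\pi\ii\mathbb Z$, and these $m$ progressions have distinct positive real parts. It follows that $\Omega$ stays away from $\ii\R$, has $O(R^2)$ points in $|z|\le R$, and tends to infinity in the directions $\pm e^{\pm\pi\ii/4}$. Also $|z^2-w^2|$ is bounded below for $w\ne\pm z$. Hence, for some $\delta>0$,
\begin{equation}\label{eq:bethe}
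	|z-w|\ge\delta/(1+|z|)\qquad\text{for $z\ne w$ in $\Omega$},
\end{equation}
which implies \eqref{eq:gap}. On each set, $A$ and $B$ are products of constants, powers of $1/z$, and exponentials of Cauchy transforms of integrable functions on $\ii\R$. In particular they are bounded on $\Omega$, which is all that we use.

\medskip
In both cases there are $C,\kappa>0$ such that
\begin{equation}\label{eq:decay}
	\re\psi(z)\le C-\kappa|z|\qquad\text{on }\Omega.
\end{equation}
Indeed, put $\tau_0=0$. In the directions above, $\re z^3$ is positive on the left and negative on the right. This gives \eqref{eq:decay} on the $j$-th sets if $\tau_j>\tau_{j-1}$. Suppose that $\tau_j=\tau_{j-1}$. For the KPZ fixed point, $y_j>y_{j-1}$, and $\re z^2$ is negative in the left directions and positive in the right ones. In the periodic case, $\re z^2$ is bounded, $x_j>x_{j-1}$, and $|\re z|\ge|z|/\sqrt2$.

\subsection{Edges of a path: proof of Theorem~\ref{thm:KPZ}}

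Label each point of $\Omega$ by an oriented edge of the path with vertices $0,1,\dots,m$:
\begin{equation}\label{eq:labels}
	(\alpha,\beta)=(j,j-1)\quad\text{on }\Gamma_{j,\rL},\qquad
	(\alpha,\beta)=(j-1,j)\quad\text{on }\Gamma_{j,\rR}.
\end{equation}
Then $\psi=\theta_\alpha-\theta_\beta$. For either parity of $i$, the deltas in \eqref{eq:K} connect $z\in\Gamma_{i,\rL}$ to $w\in\Gamma_{i,\rR}\cup\Gamma_{i+1,\rL}$, and $z\in\Gamma_{i,\rR}$ to $w\in\Gamma_{i,\rL}\cup\Gamma_{i-1,\rR}$. (Sets with index $0$ or $m+1$ are empty.) In other words, $z$ is connected to $w$ exactly when $\alpha(z)=\beta(w)$. Let $\mathbf e_1,\dots,\mathbf e_m,\mathbf e_0$ be the standard basis of $\C^{m+1}$, in this order, and define
\[
	U=A\,\mathbf e_\alpha,\qquad V=B\,\mathbf e_\beta,\qquad c=e^{-(\theta_\alpha+\theta_\beta)/2},
	\qquad\text{so that}\qquad f=e^{\psi/2}A\,\mathbf e_\alpha,\qquad g=e^{\psi/2}B\,\mathbf e_\beta .
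\]
Since $\alpha\ne\beta$, we have $U_iV_i=0$. By \eqref{eq:decay}, $f$ and $g$ decay exponentially. For the KPZ fixed point, $U$ and $V$ are constant on each contour. So $H$ is cubic integrable, and strongly so in case (i), as soon as it is bounded.

\paragraph{Trace class.}
In the periodic case $\sum_{z,w}|H(z,w)|<\infty$ by \eqref{eq:bethe}, so $H$ is trace class. In the contour case, $H$ is a finite sum of kernels $f_i(z)g_i(w)/(z-w)$ on products $\Gamma\times\Gamma'$ of contours. Since $\alpha\neq\beta$, the two contours are different, and hence a positive distance apart. We have
\[
	\frac{f_i(z)g_i(w)}{z-w}=\int_{\Gamma'}\frac{f_i(z)}{(z-\xi)^2}\;g_i(w)\mathbf 1_{\{\xi\text{ precedes }w\}}\,\dd\xi .
\]
The integrand is a rank one kernel. Its norm is $O((1+|\xi|)^{-2})$, because $1+|\xi|\le C(1+|z|)|z-\xi|$. The integral therefore converges in trace norm.

\paragraph{The determinant.}
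Since $\mathbf e_{\alpha(z)}^T\mathbf e_{\beta(w)}=\delta_{\alpha(z),\beta(w)}$, the rule above says that
\[
	H(z,w)=\frac{k(z)}{k(w)}K(z,w),\qquad k=c\,e^{\theta_\beta},\qquad
	K=\begin{pmatrix}0&K_1\\K_2&0\end{pmatrix}\quad\text{on }\Omega_1\cup\Omega_2 .
\]
Let $H_1,H_2$ be the two off-diagonal blocks of $H$. Taking a Schur complement gives $\det(1-H)=\det(1-H_1H_2)$. As $H_1,H_2$ are Hilbert--Schmidt, the last determinant is the Fredholm series of the composed kernel. The factors $k$ cancel in each term of this series, so $\det(1-H)=\fD$.

These two steps work for any $c$ for which $f$ and $g$ decay exponentially. We may thus hold $c$ fixed while varying $x_i$ slightly. Then $\partial_{x_i}H$ is the rank one operator with kernel $f_i(z)g_i(w)$, and
\[
	\partial_{x_i}\log\fD=-\Tr\big((1-H)^{-1}\partial_{x_i}H\big)=-\int_\Omega F_i\,g_i\,\dd\mu=-\Phi_{ii}.
\]

\paragraph{The symmetry in (i).}
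Mark with a tilde the objects for the parameters $(x,-y,t)$ on the contours $-\Omega$. The map $z\mapsto-z$ exchanges $\alpha$ and $\beta$, and $\tilde\theta_j(-z)=-\theta_j(z)$. Hence $\tilde\psi(-z)=\psi(z)$. By \eqref{eq:B}, $\tilde B(-z)=B(z)\lambda_{\alpha(z)}/\lambda_{\beta(z)}$. With the locally constant, non-zero function $\ell=\lambda_\beta/B$, we obtain
\[
	\tilde f(-z)=\ell(z)\Lambda^{-1}g(z),\qquad \tilde g(-z)=\ell(z)^{-1}\Lambda f(z),\qquad
	\tilde H(-z,-w)=\frac{\ell(z)}{\ell(w)}H(w,z).
\]
All contours are oriented upwards, so $\int_{-\Omega}\phi(z)\,\dd z=\int_\Omega\phi(-z)\,\dd z$. Therefore
\[
	\tilde\Phi=\Lambda^{-1}\Big(\int_\Omega\big((1-H^T)^{-1}g\big)f^T\,\dd z\Big)\Lambda=\Lambda^{-1}\Phi^T\Lambda .
\]
The transpose of this identity is \eqref{eq:sym}, and the proof is complete. \qed

\begin{thebibliography}{99}
\small

\bibitem{BL} J.~Baik and Z.~Liu, Multipoint distribution of periodic TASEP, \emph{J. Amer. Math. Soc.} 32 (2019).

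\bibitem{BLS} J.~Baik, Z.~Liu and G.~L.~F.~Silva, Limiting one-point distribution of periodic TASEP, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022); arXiv:2008.07024.

\bibitem{BPS} J.~Baik, A.~Prokhorov and G.~L.~F.~Silva, Differential equations for the KPZ and periodic KPZ fixed points, \emph{Comm. Math. Phys.} 401 (2023); arXiv:2208.11638.

\bibitem{BC} R.~Beals and R.~R.~Coifman, Scattering and inverse scattering for first order systems, \emph{Comm. Pure Appl. Math.} 37 (1984).

\bibitem{David} G.~David, Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe, \emph{Ann. Sci. \'Ecole Norm. Sup.} 17 (1984).

\bibitem{Deift} P.~Deift, Integrable operators, in \emph{Differential Operators and Spectral Theory}, Amer. Math. Soc. Transl. Ser.~2, vol.~189, 1999.

\bibitem{DMH05} A.~Dimakis and F.~M\"uller-Hoissen, Algebraic identities associated with KP and AKNS hierarchies, arXiv:math-ph/0507024.

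\bibitem{DMH} A.~Dimakis and F.~M\"uller-Hoissen, Dispersionless limit of the noncommutative potential KP hierarchy and solutions of the pseudodual chiral model in $2+1$ dimensions, arXiv:0706.1373.

\bibitem{FA} A.~S.~Fokas and M.~J.~Ablowitz, Linearization of the Korteweg--de Vries and Painlev\'e II equations, \emph{Phys. Rev. Lett.} 47 (1981).

\bibitem{IIKS} A.~R.~Its, A.~G.~Izergin, V.~E.~Korepin and N.~A.~Slavnov, Differential equations for quantum correlation functions, \emph{Internat. J. Modern Phys. B} 4 (1990).

\bibitem{JR} K.~Johansson and M.~Rahman, Multitime distribution in discrete polynuclear growth, \emph{Comm. Pure Appl. Math.} 74 (2021).

\bibitem{LMZ} S.~Li, K.~Maruno and D.-J.~Zhang, A unified approach to the AKNS, DNLS, KP and mKP hierarchies in the anti-self-dual Yang--Mills reduction, arXiv:2603.23060.

\bibitem{LL} Y.~Liao and Z.~Liu, Multipoint distributions of the KPZ fixed point with compactly supported initial conditions, arXiv:2509.03246.

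\bibitem{Liu} Z.~Liu, Multipoint distribution of TASEP, \emph{Ann. Probab.} 50 (2022); arXiv:1907.09876.

\bibitem{MS} L.~J.~Mason and G.~A.~J.~Sparling, Nonlinear Schr\"odinger and Korteweg--de Vries are reductions of self-dual Yang--Mills, \emph{Phys. Lett. A} 137 (1989).

\bibitem{MQR} K.~Matetski, J.~Quastel and D.~Remenik, The KPZ fixed point, \emph{Acta Math.} 227 (2021).

\bibitem{QR} J.~Quastel and D.~Remenik, KP governs random growth off a 1-dimensional substrate, \emph{Forum Math. Pi} 10 (2022).

\bibitem{Rod} C.~A.~Rodriguez, Non-Abelian Hirota--Miwa equations for the KPZ universality class, arXiv:2608.02772.

\bibitem{Taj} M.~Tajiri, Similarity reductions of the one and two dimensional nonlinear Schr\"odinger equations, \emph{J. Phys. Soc. Japan} 52 (1983).

\bibitem{Tak} K.~Takasaki, Direct linearization, Cauchy matrix and Sato Grassmannian, arXiv:2608.24538.

\bibitem{TW94} C.~A.~Tracy and H.~Widom, Level-spacing distributions and the Airy kernel, \emph{Comm. Math. Phys.} 159 (1994).

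\bibitem{TW03} C.~A.~Tracy and H.~Widom, A system of differential equations for the Airy process, \emph{Electron. Comm. Probab.} 8 (2003); arXiv:math/0302033.

\end{thebibliography}

\end{document}
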